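\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\CMZV}[2]{\textsf{CMZV}^{#1}_{#2}}
\DeclareMathOperator{\Li}{Li}

\begin{document}

\title{Euler sums, block sums and colored multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of K.~C.~Au's theorem that regularized Euler sums with rational shifts, twists and dilated upper limits are colored multiple zeta values. We also correct the level and the homogeneity condition in the original statement.
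\end{abstract}

\maketitle

Series built from harmonic numbers often evaluate to colored multiple zeta values (CMZVs), sometimes of one weight and sometimes of several:
$$\sum_{n\geq 1}\frac{1}{(n+1)^2}\sum_{j=0}^{n-1}\frac{1}{j+1}=\zeta(3),\qquad
\sum_{n\geq 1}\frac{1}{(n+1)^2}\sum_{j=0}^{n-1}\frac{1}{j+1/2}=\frac{7\zeta(3)}{2}+\frac{\pi^2}{3}-8\log 2 .$$
Au \cite[Theorem 1.1]{au} gave a general theorem of this kind, and used it together with Wilf--Zeilberger pairs to settle many conjectures of Z.~W.~Sun. This note concerns that theorem; we do not revisit the individual WZ computations.

Earlier reductions of such series to CMZVs are of three kinds.
\begin{itemize}
\item The stuffle product (Hoffman \cite{hoffman}; Xu and Wang \cite{xuwang} for classical Euler sums; Ablinger, Bl\"umlein and Schneider \cite{abs} for cyclotomic sums). Au's proof, the closest to ours, belongs here. It has four lemmas: one removes the dilations, one builds a stuffle algebra of shifted sums, one appeals to the regularization theory of CMZVs, and one exchanges weak and strict inequalities by partial fractions.
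\item Difference equations. Anzai and Sumino \cite{as} give an algorithm for a much wider class of convergent sums, in which boundary terms are treated recursively.
\item Integral representations. Terasoma \cite{terasoma} treats absolutely convergent sums over rational cones, without specifying the level. Zhou \cite{zhou} treats families of Euler sums by generalized polylogarithms.
\end{itemize}

Our observation is that nothing needs to be multiplied out. Cut the positive integers into blocks of equal length. After one substitution, the whole truncated series is a single multiple sum whose numerator depends only on the residues of the variables and the order of their blocks. For sums of this form, one induction on the number of variables (Lemma \ref{reduce}) does the work of Au's first, second and fourth lemmas. The regularization, which \cite{au} quotes, is proved here as well (Lemma \ref{regularize}), so the proof of the theorem quotes nothing about multiple zeta values.

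The elementary steps are borrowed. Partial fractions on boundary terms appear in \cite{as} and \cite{au}, and residue classes are detected by roots of unity in those papers and in \cite{yz}. Sorting variables by their order goes back at least to \cite{stanley}. The induction in Lemma \ref{regularize} is the usual one behind harmonic regularization (\cite{hoffman}, \cite{ikz}, \cite{racinet}).

The statement in \cite{au} needs a correction: \emph{with the level printed there, it is false} (Proposition \ref{false}). Theorem \ref{main} below covers every series of the original statement. It has the level that Au's argument actually yields, and its condition for homogeneity is less restrictive than the one that argument uses.

\section{Preliminaries}

\subsection{Colored multiple zeta values}
Write $e(x)=e^{2\pi i x}$. For $w\geq1$, let $\CMZV{L}{w}$ be the $\mathbb{Q}(e(1/L))$-span of the numbers
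$$\Li_{s_1,\dots,s_k}(\xi_1,\dots,\xi_k)=\sum_{t_1>\dots>t_k\geq1}\frac{\xi_1^{t_1}\cdots\xi_k^{t_k}}{t_1^{s_1}\cdots t_k^{s_k}},$$
where the $s_j$ are positive integers with sum $w$, all $\xi_j^L=1$, and $(s_1,\xi_1)\neq(1,1)$. Its elements are the CMZVs of \textit{level} $L$ and \textit{weight} $w$. We put $\CMZV{L}{0}=\mathbb{Q}(e(1/L))$.

\subsection{Harmonic numbers and Euler sums}
Let $\vec s,\vec\gamma,\vec a$ be vectors of a common length $k\geq1$, with entries in $\mathbb{Z}_{>0}$, $\mathbb{Q}\cap(0,1]$ and $\mathbb{Q}$ respectively. Following \cite{au}, set
$$H(\vec s,\vec\gamma,\vec a,n)=\sum_{\substack{n_1+\gamma_1>\dots>n_k+\gamma_k>0\\ n_1<n}}\frac{e(a_1n_1)\cdots e(a_kn_k)}{(n_1+\gamma_1)^{s_1}\cdots(n_k+\gamma_k)^{s_k}}\qquad(n_j\in\mathbb{Z}).$$
Take $m$ such triples, positive integers $s_0,K_1,\dots,K_m$, and rationals $a_0$ and $0<\gamma_0\leq1$. We study
\begin{equation}\label{euler}
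S(M)=\sum_{0\leq n_0<M}\frac{e(a_0n_0)}{(n_0+\gamma_0)^{s_0}}\prod_{i=1}^m H(\vec s_i,\vec\gamma_i,\vec a_i,K_in_0).
\end{equation}
For $m\geq1$ the term $n_0=0$ vanishes, so this is the series of \cite{au}, which starts at $n_0=1$. Let $w$ be the sum of $s_0$ and all entries of the $\vec s_i$, and let $\gamma_{i1}$ be the first entry of $\vec\gamma_i$. A plain $\gamma$ denotes Euler's constant.

\begin{theorem}\label{main}
Let $D,P$ be positive integers such that
$$D\gamma_0,\quad D/K_i,\quad D\vec\gamma_i/K_i,\qquad Pa_0,\quad PK_i\vec a_i$$
are all integral, and put $L=DP$. Then, as $M\to\infty$,
$$S(M)=\sum_{j=0}^w c_j(\log M+\gamma)^j+O\Big(\frac{\log^wM}{M}\Big),\qquad\text{with}\quad c_0\in\sum_{1\leq v\leq w}\CMZV{L}{v}.$$
If $K_i\gamma_0\leq\gamma_{i1}$ for every $i$, in particular if $\gamma_0=1/D$, then $c_0\in\CMZV{L}{w}$.
\end{theorem}

The proof occupies Section \ref{blocks}. The number $c_0$ is the \textit{regularized value} of the series. It equals the sum when the series converges, and it is unchanged if the cutoff is $n_0\leq M$. Under the hypotheses of \cite{au} the theorem reads as follows.

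\begin{corollary}\label{cor}
Suppose that $N\gamma_0$, $Na_0$, $N\vec\gamma_i$, $N\vec a_i$, $N/K_i$ are integral, and let $K=\operatorname{lcm}(K_1,\dots,K_m)$.
\begin{enumerate}
\item The value $c_0$ is a sum of CMZVs of level $N^2K$ and weights $1,\dots,w$. It is homogeneous of weight $w$ if $K_i\gamma_0\leq\gamma_{i1}$ for all $i$.
\item Suppose also that $a_0$ and all $\vec a_i$ are integral, and that for each $i$ either $K_i=1$ or $\vec\gamma_i=(1,\dots,1)$. Then level $N$ suffices, and $c_0\in\CMZV{N}{w}$ if $\gamma_0=1/N$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $(D,P)=(NK,N)$ and $(D,P)=(N,1)$ respectively.
\end{proof}

In \cite{au} the conclusion of (2) is asserted without the extra hypotheses. The discrepancy has two sources in Appendix A of that paper. The first lemma there replaces a shift $\gamma_j$ by $(\gamma_j+r)/K$, which may have a larger denominator and may be smaller than $1/N$. The third lemma treats $e((x+a)/R)$ as an $N$-th root of unity, although for $x=0$, $a=1/2$, $R=N=2$ it has order $4$. The applications to Sun's conjectures are unaffected, since the Euler sums obtained there by expanding Pochhammer symbols fall under (2).

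\section{Block sums}\label{blocks}

Fix $D$ and $L=DP$, and put $F=\mathbb{Q}(e(1/L))$. The \textit{block} of a positive integer $t$ is $b(t)=\lceil t/D\rceil$. The \textit{pattern} of a tuple $(t_1,\dots,t_k)$ consists of the residues $t_j\bmod L$ and the signs ($+$, $0$ or $-$) of all $b(t_i)-b(t_j)$. For each $k$ there are finitely many patterns. Since $D\mid L$, the pattern fixes the position of each $t_j$ inside its block. It therefore fixes the sign of every $t_i-t_j$, and also the value of $t_i-t_j$ when $b(t_i)=b(t_j)$.

We use two kinds of sequences in $M$, both said to have weight $s_1+\dots+s_k$, where the $s_j$ are positive integers. A \textit{block sum} is
$$\sum_{1\leq t_1,\dots,t_k\leq DM}\frac{\Phi(t_1,\dots,t_k)}{t_1^{s_1}\cdots t_k^{s_k}}\qquad(k\geq1),$$
where $\Phi$ takes values in $F$ and depends only on the pattern. A \textit{chain sum} is
$$Z(f_1,\dots,f_k)=\sum_{DM\geq t_1>\dots>t_k\geq1}f_1(t_1)\cdots f_k(t_k),\qquad f_j(t)=\frac{\chi_j(t)}{t^{s_j}},\quad\chi_j:\mathbb{Z}/L\mathbb{Z}\to F.$$
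The empty chain sum is $1$. Linear combinations are taken over $F$.

\subsection{Reduction to chain sums}

\begin{lemma}\label{reduce}
A block sum of weight $w$ is a linear combination of chain sums of weights between $1$ and $w$. If $\Phi$ depends only on the residues mod $L$ and the signs of the $t_i-t_j$, then only weight $w$ is needed.
\end{lemma}
\begin{proof}
We use induction on $k$. By linearity we may assume that $\Phi$ is the indicator function of one pattern.

\textit{Case 1: two variables, say $t_1$ and $t_2$, share a block.} Then $t_1-t_2$ is constant. By partial fractions, $t_1^{-s_1}t_2^{-s_2}$ is a $\mathbb{Q}$-linear combination of powers $t_1^{-r}$ and $t_2^{-r}$ with $1\leq r\leq s_1+s_2$. In each term one of the two variables is absent. It is determined by the other, and their cutoffs $b(t)\leq M$ coincide, so we may delete it. What remains is a block sum in $k-1$ variables of weight at most $w$, to which the induction hypothesis applies.

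\textit{Case 2: the blocks are distinct, say $b(t_1)>\dots>b(t_k)$.} Keep the residues and relax this condition to $t_1>\dots>t_k$. The result is a chain sum of weight $w$. The added tuples form a union of patterns, all belonging to Case 1. For $k=1$ nothing is added, which starts the induction.

For the last assertion, split the sum according to the residues and the signs of the $t_i-t_j$, and identify equal variables. Each piece is a chain sum of weight $w$.
\end{proof}

\subsection{Regularization}
Put $\theta(t)=\sum_{\xi^D=1}\xi^t$, which is $D$ if $D\mid t$ and $0$ otherwise, and let $h(t)=\theta(t)/t$. Then $Z(h)$ is exactly $H_M=1+\frac12+\dots+\frac1M$. Working with $h$ instead of $1/t$ keeps $\log D$ out of the argument.

\begin{lemma}\label{regularize}
A chain sum of weight $w$ equals $\sum_{j=0}^wc_jH_M^j+O(M^{-1}\log^wM)$ with $c_j\in\CMZV{L}{w-j}$.
\end{lemma}
\begin{proof}
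The function $\theta$ and the characters $t\mapsto\xi^t$ with $\xi^L=1$, $\xi\neq1$ form a basis of the functions $\mathbb{Z}/L\mathbb{Z}\to F$, so we may take every $\chi_j$ from this basis. We use induction on the length $p$ of the initial run of $h$'s in $f_1,\dots,f_k$. The empty chain sum is trivial.

Let $p=0$. After expanding each $\theta$, we are left with partial sums of series $\Li_{s_1,\dots,s_k}(\xi_1,\dots,\xi_k)$ with $(s_1,\xi_1)\neq(1,1)$. Write such a series as $\sum_t\xi_1^tu(t)$. Bounding the inner sums by harmonic numbers gives
$$u(t)=O(t^{-s_1}\log^{k-1}t),\qquad u(t+1)-u(t)=O(t^{-2}\log^{k-1}t).$$
Hence the tail $t>DM$ is $O(M^{-1}\log^{k-1}M)$, directly if $s_1\geq2$ and by Abel summation if $\xi_1\neq1$.

Let $p\geq1$. Multiply $Z(f_2,\dots,f_k)$ by $H_M=\sum_{t\leq DM}h(t)$, and split according to the position of $t$ among $t_2>\dots>t_k$. There are $p$ ways of inserting $t$ into the initial run without a tie, and each gives $Z(f_1,\dots,f_k)$. Any other position lies after the run has ended, or is a tie, which produces an exponent at least $2$. Thus
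$$p\,Z(f_1,\dots,f_k)=H_M\,Z(f_2,\dots,f_k)-(\text{chain sums of weight $w$ with initial run shorter than }p),$$
and the induction hypothesis applies to every chain sum on the right.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write \eqref{euler} as one multiple sum over $n_0$ and the indices $n_{i1},n_{i2},\dots$ of the $m$ factors. Let $n\geq0$ be any one of these indices, with shift $\delta$, twist $a$ and exponent $s$. Let $\kappa=K_i$ if it belongs to the $i$-th factor, and $\kappa=1$ if it is $n_0$. Substitute
$$t=D(n+\delta)/\kappa .$$
This is a positive integer, and $b(t)=\lfloor n/\kappa\rfloor+1$ because $0<\delta\leq1$. Define $\chi(t)=e(an)$ if $t$ arises from an integer $n$ in this way, and $\chi(t)=0$ otherwise. Adding $L$ to $t$ adds $P\kappa$ to $n$. Since $P\kappa a\in\mathbb{Z}$ and $P\kappa\mid L$, the function $\chi$ has period $L$ and values in $F$. Moreover
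$$\frac{e(an)}{(n+\delta)^s}=\Big(\frac D\kappa\Big)^s\,\frac{\chi(t)}{t^s}.$$
The range of summation becomes
$$t_0\leq DM,\qquad b(t_{i1})<b(t_0),\qquad t_{i1}>t_{i2}>\cdots\qquad(1\leq i\leq m).$$
These conditions force every variable to be at most $DM$, and the last two depend only on the pattern. So $S(M)$ is a block sum of weight $w$. Lemmas \ref{reduce} and \ref{regularize}, together with $H_M=\log M+\gamma+O(1/M)$, give the first assertion.

If $K_i\gamma_0\leq\gamma_{i1}$, then $0\leq\gamma_{i1}-K_i\gamma_0<1$. So $n_{i1}<K_in_0$ is equivalent to $n_{i1}+\gamma_{i1}<K_i(n_0+\gamma_0)$, that is, to $t_{i1}<t_0$. When this holds for all $i$, the last assertion of Lemma \ref{reduce} applies, and $c_0\in\CMZV{L}{w}$. Finally, $\gamma_0=1/D$ satisfies the condition because $D\gamma_{i1}/K_i$ is a positive integer. \qed

\section{Examples}

\begin{example}
For the second series of the introduction take $D=2$, $P=1$, $t_0=2n+2$ and $t_1=2j+1$. We must sum $8/(t_0^2t_1)$ over even $t_0$ and odd $t_1$ with $b(t_1)<b(t_0)$. Relaxing the condition to $t_1<t_0$ gives the classical sum
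$$2\sum_{n\geq1}\frac1{n^2}\Big(1+\frac13+\dots+\frac1{2n-1}\Big)=\frac{7\zeta(3)}2.$$
The added pairs have $t_1=t_0-1$, and their contribution, which must be subtracted, is
$$8\sum\Big(\frac1{t_1}-\frac1{t_0}-\frac1{t_0^2}\Big)=8\log2-\frac{\pi^2}3.$$
\end{example}

\begin{example}
The series
$$\sum_{n\geq1}\frac1{n+1/2}\sum_{j=0}^{2n-1}\frac1{j+1/2}$$
satisfies the hypotheses of \cite{au} with $N=2$ and $\gamma_0=1/N$, but it has $K_1\gamma_0>\gamma_{11}$. Take $D=4$, $P=1$, $t_0=4n+2$ and $t_1=2j+1$. Relaxing adds the pairs with $t_1=4n+1$, which contribute $8\sum_{n\geq0}\big(\frac1{4n+1}-\frac1{4n+2}\big)=\pi+2\log2$. Hence
$$c_0+\pi+2\log2\in\CMZV{4}{2}.$$
If CMZVs of different weights are linearly independent, as is conjectured, then $c_0$ is not homogeneous of weight $2$ at any level. This is why the condition $\gamma_0=1/N$ was replaced.
\end{example}

\appendix
\section{Failure of level $N$}

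Baker's theorem \cite[Theorem 2.1]{baker} says that if logarithms $\lambda_1,\dots,\lambda_r$ of algebraic numbers are linearly independent over $\mathbb{Q}$, then $1,\lambda_1,\dots,\lambda_r$ are linearly independent over $\overline{\mathbb{Q}}$. In particular $1,\pi,\log2$ are linearly independent over $\overline{\mathbb{Q}}$.

For $m=0$ this refutes the printed level at once. The series $\sum_{n>0}(-1)^n/(n+\frac12)=\frac\pi2-2$ has $N=2$, whereas $\CMZV{2}{1}=\mathbb{Q}\log2$; restoring the term $n=0$ does not help. The failure is not an artifact of the empty product.

\begin{proposition}\label{false}
There is a series \eqref{euler} with $m=1$, $K_1=1$, $w=2$, and all shifts and twists in $\{\frac12,1\}$, whose regularized value is not in $V=\CMZV{2}{1}+\CMZV{2}{2}$.
\end{proposition}
\begin{proof}
The space $V$ is spanned by
$$\Li_1(-1)=-\log2,\qquad \Li_2(1)=-2\Li_2(-1)=\tfrac{\pi^2}6,$$
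$$\Li_{1,1}(-1,1)=\tfrac12\log^22,\qquad \Li_{1,1}(-1,-1)=\tfrac12\log^22-\tfrac{\pi^2}{12}.$$
So $V=\mathbb{Q}\log2+\mathbb{Q}\pi^2+\mathbb{Q}\log^22$. Let $u_n=(-1)^n/(n+\frac12)$ and $v_n=(\pm1)^n/(n+1)$. With all indices starting at $0$,
$$\sum_{n<M}u_n\sum_{j<n}v_j+\sum_{n<M}v_n\sum_{j<n}u_j=\Big(\sum_{n<M}u_n\Big)\Big(\sum_{n<M}v_n\Big)-\sum_{n<M}u_nv_n .$$
Both series on the left are of the stated kind. The regularized value of the right side is $2\log2-\pi$ for the upper sign, and $\frac\pi2\log2-4\log2$ for the lower sign.

If the proposition were false, $V$ would therefore contain $\pi$ and $\pi\log2$. It would then contain $\pi W$ and $(\log2)W$, where $W=\mathbb{Q}+\mathbb{Q}\pi+\mathbb{Q}\log2$ has dimension $3$. Since $\dim V\leq3$, these two spaces would be equal. Multiplication by $\pi/\log2$ would thus preserve the finite-dimensional space $W$, making $\pi/\log2$ algebraic. This contradicts Baker's theorem.
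\end{proof}

\end{document}
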